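\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\TT}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\bm}{\mathbf m}
\newcommand{\bq}{\mathbf q}
\newcommand{\ve}{\varepsilon}
\newcommand{\bs}{\backslash}
\newcommand{\trans}{\,{}^{\mathrm t}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\title[Effective equidistribution in homogeneous spaces of $H\ltimes V$]{Effective equidistribution of expanding unipotent orbits in homogeneous spaces of $H\ltimes V$}
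\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G=H\ltimes V$, where $H$ is semisimple without compact factors and $V$ is a representation of $H$ without fixed vectors. Let $\Gamma$ have finite index in $\Lambda\ltimes V_{\Z}$, where $\Lambda$ is an irreducible lattice in $H$ preserving a lattice $V_\Z\subset V$. We prove that expanding translates of orbits of horospherical subgroups of $H$ equidistribute in $\Gamma\bs G$ with a polynomial error term. The representation may be reducible, and $\Gamma$ need not be a congruence subgroup. The main ingredient is a large values estimate for exponential sums over $\Lambda$. For $G=\SL(2,\R)\ltimes(\R^2)^k$ we also obtain an explicit exponent in the torus direction, valid for every subgroup of finite index.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Ratner's theorems \cite{Ra1,Ra2} determine the limiting distribution of every unipotent orbit in a homogeneous space of finite volume, but they give no rate of convergence. For horospherical subgroups a rate follows from mixing \cite{KM96}. For other unipotent subgroups, polynomial rates are now known in a number of cases; see in particular \cite{LMW,Yang,Lin,LMY}.

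Some of the first such results concerned semidirect products $H\ltimes V$. Str\"ombergsson \cite{Str15} treated $\SL(2,\R)\ltimes\R^2$, and Kim \cite{Kim} treated $\SL(d,\R)\ltimes\R^d$. A theorem of Lin \cite{Lin} covers $H\ltimes V$ when $V$ is \emph{irreducible} over $\R$ and satisfies a further non-degeneracy condition. For reducible $V$, the strongest result we know is that of Str\"ombergsson, S\"odergren and Vishe \cite[Theorem 1.2]{SSV}, which extends \cite{SV}. It applies to $\SL(2,\R)\ltimes(\R^2)^k$ and to congruence subgroups of $\SL(2,\Z)\ltimes(\Z^2)^k$. The congruence hypothesis enters through the circle method and Weil's bound, and it is remarked in \cite[Sec.\ 1.3]{Str15} that removing it calls for new ideas even when $k=1$.

In this paper we prove a polynomially effective theorem for general $H$, general $V$ and all subgroups of finite index.

\vspace{5pt}

We first describe the setting. Let $H$ be a connected semisimple group of real matrices without compact factors, and let $\Lambda$ be an irreducible lattice in $H$. Let $\rho:H\to\GL(n,\R)$ be a representation with $\rho(\Lambda)\subset\GL(n,\Z)$. We let $H$ act on the space $V=\R^n$ of row vectors by $vg:=v\rho(g)$, and we assume that no non-zero vector is fixed by $H$. Let $G=H\ltimes V$, with
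\[
(g,v)(g',v')=(gg',vg'+v'),
\]
and identify $g\in H$ with $(g,0)$. Let $\Gamma$ be a subgroup of finite index in $\overline\Gamma=\Lambda\ltimes\Z^n$, put $X=\Gamma\bs G$, and let $\mu$ be the invariant probability measure on $X$.

Let $a_t=\exp(t\mathbf a)$ be a one-parameter subgroup of $H$ such that $\ad\mathbf a$ is diagonalizable over $\R$ and $\mathbf a$ has a non-zero component in each simple factor. Put
\[
U=\{u\in H: a_tua_{-t}\to1\text{ as }t\to+\infty\},
\]
and fix a Haar measure $du$ on $U$. The group $U$ is horospherical in $H$, but not in $G$. The following is a special case of a theorem of Shah \cite[Theorem 1.4]{Shah}, which rests on Ratner's work.

\begin{thm}\label{shah}
Let $\xi\in V$ be such that $\Gamma(1,\xi)H$ is dense in $X$. Then for all $M\in H$, $h\in C_c(U)$ and bounded continuous $f$ on $X$,
\[
\lim_{t\to\infty}\int_Uf\bigl(\Gamma(1,\xi)Mua_t\bigr)h(u)\,du=\int_Xf\,d\mu\int_Uh\,du.
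\]
\end{thm}

To express the Diophantine properties of $\xi$ we use, as He and de Saxc\'e \cite{HS} do for random walks, the algebra $E\subset\Mat_n(\R)$ spanned by $\rho(H)$. This algebra is semisimple, so the form $\tr(\beta D)$ is non-degenerate on it. By the Borel density theorem $\rho(\Lambda)$ spans $E$. Hence $\cO:=E\cap\Mat_n(\Z)$ is a lattice in $E$, and so is
\[
\cO^*:=\{\beta\in E:\tr(\beta D)\in\Z\text{ for all }D\in\cO\}.
\]
Let $e_i$ be the identity elements of the simple factors of $E$, and let $\lambda_i$ be the largest eigenvalue of $\mathbf a$ on $Ve_i$. Then $\lambda_i>0$, because $\mathbf a$ acts on $Ve_i$ as a non-zero $\R$-diagonalizable map of trace zero. With $\|\cdot\|$ denoting the operator norm, set
\[
z_t=\sum_ie^{\lambda_it}e_i,\qquad \|\beta\|_t=\min_{p\in\cO^*}\|z_t(\beta-p)\|\quad(\beta\in E).
\]
For $\bm\in\Z^n$ and $\xi\in V$, define $[\bm;\xi]\in E$ by $\tr([\bm;\xi]D)=\xi D\trans\bm$ for all $D\in E$. Our majorant is a negative power of
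\begin{equation}\label{Rdef}
R_t(\xi):=\min_{\bm\in\Z^n\setminus\{0\}}\max\bigl(\|\bm\|,\ \|[\bm;\xi]\|_t\bigr).
\end{equation}
For $g\in H$, let $\|g\|$ be the largest of the operator norms of $g^{\pm1}$ and $\rho(g)^{\pm1}$. We write $\|f\|_{C^\ell}$ for the sum of the supremum norms of the left invariant derivatives of $f$ of order $\leq\ell$, taken in a fixed basis of the relevant Lie algebra. Fix a compact neighbourhood $U_1$ of the identity in $U$.

\begin{thm}\label{main}
There are $\kappa,A>0$ and $\ell\in\Z^+$ such that for all $f\in C^\ell(X)$, all $h\in C^1(U)$ supported in $U_1$, and all $M\in H$, $\xi\in V$ and $t\geq0$,
\[
\biggl|\int_Uf\bigl(\Gamma(1,\xi)Mua_t\bigr)h(u)\,du-\int_Xf\,d\mu\int_Uh\,du\biggr|
\ll\|f\|_{C^\ell}\,\|h\|_{C^1}\,\|M\|^A\,R_t(\xi)^{-\kappa}.
\]
The constants depend only on $H$, $\rho$, $\Gamma$, $\mathbf a$, $U_1$ and the normalizations above.
\end{thm}

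We have $R_t(\xi)\to\infty$ if and only if $[\bm;\xi]\notin\cO^*$ for all $\bm\neq0$. If $[\bm;\xi]\in\cO^*$ for some $\bm\ne0$, then $\overline\Gamma(1,\xi)H$ lies in the proper closed set $\{\overline\Gamma(1,v)g:[\bm;v]\in\cO^*,\ g\in H\}$. So Theorem \ref{main} is an effective form of Theorem \ref{shah} for every $\xi$ to which the latter applies. Under a Diophantine condition the error is $O(e^{-ct})$, which is a negative power of the volume of the translated piece of orbit (Lemma \ref{Rbasic}).

For $G=\SL(d,\R)\ltimes(\R^d)^k$, where $\xi$ is a $k\times d$ matrix, we have
\begin{equation}\label{Rstandard}
R_t(\xi)\asymp\min_{\bq\in\Z^k\setminus\{0\}}\max\bigl(\|\bq\|,\ e^{\lambda t}\|\bq\xi\|_\Z\bigr).
\end{equation}
Here $e^{\lambda t}$ is the largest eigenvalue of $a_t$, and $\|\cdot\|_\Z$ is the distance to the nearest integer point. Thus for $d=2$ we recover the polynomial equidistribution of \cite[Theorem 1.2]{SSV} without the congruence hypothesis. As far as we know, no effective result was available for $d\geq3$, $k\geq2$. Other cases that lie outside \cite{Kim,Lin,SSV} are:
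\begin{itemize}
\item $\SL(2,\R)\ltimes V$, with $V$ an arbitrary sum of non-trivial symmetric powers;
\item the compact quotients of $\SL(2,\R)\ltimes(\R^2)^{2k}$ defined by quaternion orders;
\item $\operatorname{Sp}(2g,\R)\ltimes(\R^{2g})^k$ with $k\geq2$;
\item the torus bundles defined by $\SL(2,\cO_K)\ltimes\cO_K^2$, with $K\ne\Q$ a totally real field.
\end{itemize}
Since $g\,a_{-t}ua_t=(ga_{-t})ua_t$, the theorem also applies to large pieces of an individual orbit $\Gamma gU$, with $M$ and $\xi$ chosen so that $\Gamma ga_{-t}=\Gamma(1,\xi)M$.

\vspace{5pt}

The exponent $\kappa$ given by our proof is small. Our second theorem gives an explicit exponent for the group of \cite{SSV}. Let $\mathrm u_x=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ and $\mathrm a_y=\operatorname{diag}(y^{1/2},y^{-1/2})$. For $m>k$, the majorant of \cite{SSV} is
\[
\delta_m(y;\xi)=\sum_{\bq\in\Z^k\setminus\{0\}}\sum_{d=1}^\infty\frac{\tau(d)}{\|\bq\|^md^{3/2}}\Bigl(1+\frac{\|d\bq\xi\|_\Z}{d\sqrt y}\Bigr)^{-1},
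\]
where $\tau$ is the divisor function. Let $\bar f(x)$ denote the mean of $f$ over the torus $xV$.

\begin{thm}\label{explicit}
Let $G=\SL(2,\R)\ltimes(\R^2)^k$, and let $\Gamma$ be any subgroup of finite index in $\SL(2,\Z)\ltimes(\Z^2)^k$. Fix $f\in C_c^\infty(X)$, $h\in C_c^\infty(\R)$, $M\in\SL(2,\R)$, $m>k$ and $0<\ve<\frac13$. Then, uniformly in $\xi\in(\R^2)^k$ and $0<y\leq1$,
\[
\int_\R(f-\bar f)\bigl(\Gamma(1,\xi)M\mathrm u_x\mathrm a_y\bigr)h(x)\,dx\ll\delta_m(y;\xi)^{\frac13-\ve}.
\]
\end{thm}

The contribution of $\bar f$ is an ordinary horocycle average, whose rate is governed by the spectral gap of the base \cite{Str13}. That gap can be arbitrarily small for non-congruence subgroups \cite{Sel}, while the exponent in Theorem \ref{explicit} is the same for all $\Gamma$. The bound is $O(y^{\frac1{12}-\ve})$ whenever $\delta_m(y;\xi)\ll_\ve y^{\frac14-\ve}$. In Lemma \ref{algebraic} we show that this holds for large $m$ when a column of $\xi$ consists of algebraic numbers which, together with $1$, are linearly independent over $\Q$. For such $\xi$, congruence $\Gamma$ and sufficiently regular $f$, the lemma also raises the exponent $\min(\frac14,\frac3{4(k+1)})$ obtained in \cite{SSV} to $\frac14$ for every $k$.

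We do not improve on the exponent $\frac14$ itself, and for congruence subgroups the bound of \cite{SSV} remains sharper than that of Theorem \ref{explicit}. Nor do we treat lattices in $G$ that contain no split subgroup of finite index, such as the example in \cite[Sec.\ 1.3]{Str15}.

\vspace{5pt}

The paper is organized as follows. Section \ref{majorant} collects properties of the majorants. In Section \ref{initial} we expand $f$ in a Fourier series along the torus, as in \cite{Str15,SSV}, and extract the leading term. Section \ref{cancel} is the core of the paper: it bounds bilinear exponential sums over $\Lambda$ with arbitrary coefficients. In Section \ref{proofmain} we deduce Theorem \ref{main}, and in Section \ref{noncong} we prove Theorem \ref{explicit}.

The argument in Section \ref{cancel} has three steps. Mixing and the Hal\'asz--Montgomery method \cite{Mon} control the large values of a linear sum in very small regions. An iteration modelled on the classical proof of Vinogradov's mean value theorem \cite[Ch.\ 5]{Vau} extends this control to the whole torus. A pigeonhole argument then produces a rational approximation. The general plan of factoring the acting elements and studying sets of large Fourier coefficients is due to Bourgain, Furman, Lindenstrauss and Mozes \cite{BFLM}; it was developed in \cite{HS} and brought to expanding translates in \cite{Kim}. Our argument uses no sum-product or projection theorem and no property of congruence subgroups.

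\section{Some notation}

We write $e(x)=e^{2\pi ix}$. Until Section \ref{noncong}, implied constants may depend on the data listed in Theorem \ref{main}. The letter $c$ denotes a small positive constant of the same kind, which may change from line to line. The parameters $K$ and $L$ are always at least $2$, so a factor $L^{O(1)}$ absorbs constants. We often use the following pigeonhole principle: if at most $L^{O(1)}N$ numbers in $[0,L^{O(1)}]$ have sum at least $L^{-O(1)}N$, then at least $L^{-O(1)}N$ of them are $\geq L^{-O(1)}$.

Put $X'=\Lambda\bs H$, and normalize the Haar measure of $H$ so that it induces a probability measure $\mu'$ on $X'$. We write $|S|$ for the Haar measure of a subset $S$ of $H$, $U$, $E$ or $\TT:=E/\cO^*$, with $|\TT|=1$. Distances in $H$ refer to a left invariant Riemannian metric. The sets
\[
B_L=\{g\in H:\|g\|\leq L\}
\]
are symmetric and satisfy $B_KB_L\subset B_{KL}$.

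The Lie algebra of $H$ is $\mathfrak u\oplus\mathfrak p$, where $\mathfrak u$ is the Lie algebra of $U$ and $\mathfrak p$ is the sum of the other eigenspaces of $\ad\mathbf a$. For $t\geq0$ the map $\Ad(a_{-t})$ is uniformly bounded on $\mathfrak p$. We put $N_t=\det(\Ad(a_{-t})|_{\mathfrak u})$, so that $N_{s+t}=N_sN_t$.

In a product involving an element of $E$ we write $g$ for $\rho(g)$. The lattice $\cO^*$ is a two-sided $\cO$-module, so multiplication by $\gamma\in\Lambda$ on either side is an automorphism of $\TT$. The elements $z_t$ are central and $z_{s+t}=z_sz_t$. We set
\[
\lambda=\min_i\lambda_i,\qquad\chi=\sum_i\lambda_i\dim(Ee_i).
\]
Then $\|z_t^{-1}\|\ll e^{-\lambda t}$, and multiplication by $z_t$ has determinant $e^{\chi t}$ on $E$. Finally,
\begin{equation}\label{Pi}
z_t^{-1}a_t=\Pi+O(e^{-ct})\qquad(t\geq0),
\end{equation}
where $\Pi\in E$ acts on each $Ve_i$ as the projection onto the top eigenspace of $\mathbf a$. In particular $\Pi e_i\neq0$ for all $i$.

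\section{Properties of the majorants}\label{majorant}

\subsection{Basic bounds}

\begin{lem}\label{Rbasic}
We have $1\leq R_t(\xi)\ll e^{O(t)}$, and $R_t(\xi)\to\infty$ if and only if $[\bm;\xi]\notin\cO^*$ for all $\bm\neq0$. If $\|[\bm;\xi]\|_0\gg\|\bm\|^{-\nu}$ for some $\nu>0$ and all $\bm\ne0$, then $R_t(\xi)\gg_\xi e^{\lambda t/(\nu+1)}$.
\end{lem}

\begin{proof}
Use $e^{\lambda t}\|\beta\|_0\ll\|\beta\|_t\ll\|z_t\|\,\|\beta\|_0$ and $\|\beta\|_0\ll1$ in \eqref{Rdef}.
\end{proof}

Since $1\in\cO$, we have $\|[\bm;\xi]\|_0\gg\|\xi\trans\bm\|_\Z$. So the Diophantine condition in the lemma holds for almost every $\xi$.

In the situation of \eqref{Rstandard}, $E$ is identified with $\Mat_d(\R)$, and the trace on $V$ is $k$ times the usual trace. Hence $k\cO^*=\Mat_d(\Z)$ and $k[\bm;\xi]=\trans\bm\,\xi$, where $\bm$ is an integer $k\times d$ matrix. The rows of $\trans\bm\,\xi$ are the vectors $\bq\xi$ with $\bq$ a row of $\trans\bm$. This gives \eqref{Rstandard}.

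\subsection{Change of lattice}\label{reduction}

The group $\Gamma$ contains $\Lambda'\ltimes q\Z^n$ for some $q\in\Z^+$, where $\Lambda'=\Gamma\cap H$ has finite index in $\Lambda$. Given $f$ on $X$, the function $f'(g,v)=f(g,qv)$ is left invariant under $\Lambda'\ltimes\Z^n$, and $f((1,\xi)g)=f'((1,\xi/q)g)$. The triangle inequality gives
\[
R_t(\xi)\leq qR_t(\xi/q),\qquad\delta_m(y;\xi/q)\leq q\,\delta_m(y;\xi).
\]
So, after replacing $\Lambda$ by $\Lambda'$, we may assume in the proofs of both theorems that $\Gamma=\Lambda\ltimes\Z^n$. We do so from now on.

\subsection{Algebraic points}

The next lemma is not used in the proofs of the two theorems.

\begin{lem}\label{algebraic}
Suppose that a column $\psi$ of $\xi\in(\R^2)^k$ has algebraic entries which, together with $1$, are linearly independent over $\Q$. Then there is an (ineffective) $m_0=m_0(\psi)$ such that $\delta_m(y;\xi)\ll_{\psi,m,\ve}y^{\frac14-\ve}$ for all $m\geq m_0$, $\ve>0$ and $0<y\le1$.
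\end{lem}

\begin{proof}
By \cite[Lemma 3.6]{SSV}, the bound holds for $m>k+\nu/2$ provided that $\nu\ge k$ and $\|d\bq\psi\|_\Z\gg d^{-2}\|\bq\|^{-\nu}$ for all $d\geq1$ and $\bq\neq0$. Suppose that there is no such $\nu$. Then for every $j$ there are $\bq_j\neq0$ and a reduced fraction $p_j/d_j$ such that $\theta_j=\bq_j\psi$ satisfies
\[
|\theta_j-p_j/d_j|<(2\|\bq_j\|)^{-j}d_j^{-3}.
\]
By Liouville's inequality the left side is $\gg(d_j\|\bq_j\|)^{-C}$ with $C=C(\psi)$. Hence $\log(2\|\bq_j\|)=o(\log d_j)$. In terms of the logarithmic height $\mathrm h$, this gives $\mathrm h(p_j/d_j)\sim\log d_j$ and $1+\mathrm h(\theta_j)=o(\mathrm h(p_j/d_j))$. The $\theta_j$ lie in a fixed number field. Under these conditions, Roth's theorem with moving targets (Vojta \cite{Voj}; see also \cite[Sec.\ 6.5]{BG}) states that $|\theta_j-p_j/d_j|>e^{-\sigma\mathrm h(p_j/d_j)}$ for any fixed $\sigma>2$ and all large $j$. Taking $\sigma=\frac52$ gives a contradiction.
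\end{proof}

\section{Some initial steps}\label{initial}

\subsection{Facts about the base}

We use two known results on $X'$. The first is exponential mixing: for some $\ell$,
\begin{equation}\label{mixing}
\int_{X'}F_1(x)F_2(xa_t)\,d\mu'(x)=\int F_1\,d\mu'\int F_2\,d\mu'+O\bigl(\|F_1\|_{C^\ell}\|F_2\|_{C^\ell}e^{-ct}\bigr).
\end{equation}
This follows from the strong spectral gap (see \cite[Sec.\ 2.4]{KM96}, \cite[Cor.\ 3.5]{KM99}), which holds for every irreducible lattice in $H$ (see the introduction of \cite{KS}). We take $\ell\geq n+1$.

The second result is that the points of $X'$ at distance more than $r$ from a base point have measure $O(e^{-cr})$ \cite[Sec.\ 5]{KM99}. Hence the image of $B_K$ in $X'$ has a complement of measure $O(K^{-c})$.

The measures of $B_L$ in $H$ and of $U\cap B_L$ in $U$ are at most $L^{O(1)}$. By discreteness, $\#(\Lambda\cap B_{L^2})\leq L^{O(1)}$. Therefore
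\begin{equation}\label{packing}
\#(\Lambda\cap gB_L)\leq L^{O(1)}\qquad\text{for all }g\in H,
\end{equation}
and the map $B_L\to X'$ is at most $L^{O(1)}$-to-one. Since $a_t$ preserves $\mu'$, it follows that
\begin{equation}\label{nondiv}
\bigl|\{b\in B_L:ba_t\notin\Lambda B_K\}\bigr|\leq L^{O(1)}K^{-c}\qquad\text{for all }t.
\end{equation}

For a function $F$ on $H$ and $h$ supported in $U_1$, put
\[
A_t^hF(g)=\int_UF(gua_t)h(u)\,du.
\]

\begin{lem}\label{averages}
The following hold uniformly in $t\geq0$ and $g,g'\in H$.
\begin{enumerate}
\item[(a)] $\|A_t^hF\|_{C^1}\ll\|F\|_{C^1}\|h\|_{C^1}$.
\item[(b)] $|\{u\in U_1:gua_t\notin\Lambda B_K\}|\ll\|g\|^{O(1)}K^{-c}$.
\item[(c)] $|\{u\in U:gua_t\in g'B_K\}|\leq K^{O(1)}N_t^{-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $g\exp(sZ)ua_t=gu\exp(s\Ad(u^{-1})Z)a_t$. Differentiate at $s=0$ and split $\Ad(u^{-1})Z$ along $\mathfrak u\oplus\mathfrak p$. The $\mathfrak u$-component is a smooth vector field on $U$ applied to $u\mapsto F(gua_t)$, and we integrate it by parts. The $\mathfrak p$-component $Z'$ gives the derivative of $F$ along the bounded vector $\Ad(a_{-t})Z'$.

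(b) Let $P_0$ be the exponential of a small ball in $\mathfrak p$, so that $a_{-t}P_0a_t\subset B_2$ for $t\geq0$. If $S$ is the set in question, then $|gSP_0|\gg|S|$, and each $b\in gSP_0$ satisfies $\|b\|\ll\|g\|$ and $ba_t\notin\Lambda B_{K/2}$. Now apply \eqref{nondiv}.

(c) If $u_0$ and $u$ are in the set, then $a_{-t}u_0^{-1}ua_t\in U\cap B_{K^2}$.
\end{proof}

\subsection{Fourier decomposition and the leading term}

For $g\in H$ and $\bm\in\Z^n$, let
\[
\hat f(g,\bm)=\int_{\R^n/\Z^n}f((1,v)g)\,e(-v\trans\bm)\,dv.
\]
Then $\bar f=\hat f(\cdot,0)$ is a function on $X'$ with mean $\int_Xf\,d\mu$. Since $(1,v)g=g(1,vg)$, integration by parts gives
\begin{equation}\label{fdecay}
|\hat f(g,\bm)|\ll\|f\|_{C^{n+1}}\|g\|^{n+1}\|\bm\|^{-n-1}\qquad(\bm\neq0).
\end{equation}
For $\gamma\in\Lambda$ we have $\Gamma(1,\xi)\gamma=\Gamma(1,\xi\gamma)$. Hence
\begin{equation}\label{fourier}
(f-\bar f)((1,\xi)\gamma g)=\sum_{\bm\neq0}\hat f(g,\bm)\,e\bigl(\tr([\bm;\xi]\gamma)\bigr).
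\end{equation}

The term $\bar f$ is handled by Margulis' thickening argument, as in \cite{KM96}. Assume that $\|f\|_{C^\ell}=\|h\|_{C^1}=1$. Let $\psi_\eta\geq0$ have integral $1$ and support in the ball of radius $\eta\le1$ about the identity of $H$, with $\|\psi_\eta\|_{C^\ell}\ll\eta^{-O(1)}$. By Lemma \ref{averages}(a),
\[
A_t^h\bar f(M)=\int_Uh(u)\int_H\psi_\eta(b)\bar f(Mbua_t)\,db\,du+O(\eta).
\]
Apply \eqref{mixing} to the inner integral, with $F_1$ the $\Lambda$-periodization of $g\mapsto\psi_\eta(M^{-1}gu^{-1})$. Its $C^\ell$ norm is at most $(2\|M\|/\eta)^{O(1)}$. Choosing $\eta$ to be a small power of $e^{-t}$, we obtain
\begin{equation}\label{leading}
A_t^h\bar f(M)=\int_Xf\,d\mu\int_Uh\,du+O\bigl(\|M\|^{O(1)}e^{-ct}\bigr).
\end{equation}

\section{Cancellation in a bilinear exponential sum}\label{cancel}

For $t\geq0$, $L\geq2$ and $\alpha\in E$, set
\[
\Lambda(t,L)=\Lambda\cap B_La_tB_L,\qquad r_t(\alpha)=\min_{q\in\Z^+}\max\bigl(q,\|q\alpha\|_t\bigr).
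\]
Let $\cB(\alpha;t,L)$ be the maximum of
\[
\frac1{N_t^2}\,\biggl|\sum_{\gamma_1,\gamma_2\in\Lambda(t,L)}b_1(\gamma_1)b_2(\gamma_2)\,e\bigl(\tr(\alpha\gamma_1\gamma_2)\bigr)\biggr|
\]
over all complex coefficients with $|b_1|,|b_2|\leq1$. This section is devoted to the following bound.

\begin{prop}\label{bilinear}
There is $\kappa_0\in(0,\frac12]$ such that for all $\alpha\in E$, $t\geq0$ and $L\geq2$,
\[
\cB(\alpha;t,L)\leq L^{O(1)}\,r_{2t}(\alpha)^{-\kappa_0}.
\]
\end{prop}

\subsection{Factoring lattice elements}

Call $b\in B_{2L}$ a \emph{witness} for $\gamma\in\Lambda(t,L)$ if $\gamma\in ba_tB_{2L}$. If $\gamma=g_1a_tg_2$ with $g_1,g_2\in B_L$, then every element of $g_1(B_2\cap a_tB_2a_{-t})$ is a witness. The set $B_2\cap a_tB_2a_{-t}$ contains $a_tU_0a_{-t}P_0$, where $U_0$ and $P_0$ are the exponentials of small fixed balls in $\mathfrak u$ and $\mathfrak p$. Therefore
\begin{equation}\label{witness}
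\text{the witnesses for any }\gamma\in\Lambda(t,L)\text{ have measure}\gg N_t^{-1}.
\end{equation}

\begin{lem}\label{factor}
We have $\#\Lambda(t,L)\leq L^{O(1)}N_t$. If $0\leq s\leq t$ and $K\geq2L$, then all but at most $L^{O(1)}K^{-c}N_t$ elements of $\Lambda(t,L)$ lie in $\Lambda(s,K)\Lambda(t-s,K)$.
\end{lem}

\begin{proof}
By \eqref{packing}, each $b$ is a witness for at most $L^{O(1)}$ elements. So by \eqref{witness}, for any measurable $S\subset B_{2L}$, at most $L^{O(1)}N_t|S|$ elements have all their witnesses in $S$. Taking $S=B_{2L}$ proves the first claim.

For the second, take $S=\{b\in B_{2L}:ba_s\notin\Lambda B_K\}$ and use \eqref{nondiv}. If $\gamma$ has a witness $b\notin S$, write $ba_s=\gamma_1g$ with $\gamma_1\in\Lambda$ and $g\in B_K$. Then $\gamma_1\in\Lambda(s,K)$, and $\gamma_1^{-1}\gamma=ga_{-s}b^{-1}\gamma\in ga_{t-s}B_{2L}$.
\end{proof}

By a \emph{$(t,L)$-sum} we mean a function on $E$, or on $\TT$, of the form
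\[
F(\beta)=\frac1{N_t}\sum_{\gamma\in\Lambda(t,L)}b(\gamma)\,e(\tr(\beta\gamma)),\qquad|b(\gamma)|\leq1.
\]
It is also a $(t,L')$-sum for every $L'\geq L$. When $b$ is the indicator function of a set $S$, we write $F_S$. By \eqref{Pi}, $\|z_t^{-1}\gamma\|\ll L^2$ for $\gamma\in\Lambda(t,L)$. Hence
\begin{equation}\label{lipschitz}
|F(\beta)|\leq L^{O(1)},\qquad|F(\beta)-F(\beta')|\leq L^{O(1)}\|\beta-\beta'\|_t.
\end{equation}

\subsection{Large values in a small region}

Choose a smooth $\psi:H\to[0,1]$, equal to $1$ on $B_{2L}$ and supported in $B_{4L}$, with $\|\psi\|_{C^\ell}\ll1$. For $\gamma\in\Lambda$ and $\beta\in E$, put
\[
w(\gamma)=\int_H\psi(b)\psi(\gamma^{-1}ba_t)\,db,\qquad W(\beta)=\sum_{\gamma\in\Lambda}w(\gamma)\,e(\tr(\beta\gamma)).
\]
By \eqref{witness} we have $w\gg N_t^{-1}$ on $\Lambda(t,L)$, and by \eqref{packing} we have $W(0)\leq L^{O(1)}$.

\begin{lem}\label{decay}
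There is $c_1>0$ such that $|W(\beta)|\leq L^{O(1)}\|z_t\beta\|^{-c_1}$ whenever $0<\|z_t\beta\|\leq2e^{c_1t}$.
\end{lem}

\begin{proof}
Put $\theta=z_t\beta$; we may assume that $\|\theta\|\geq1$. Define
\[
\varphi_\theta(b,b')=\tr(\theta\,b\,\Pi\,b'^{-1})\qquad(b,b'\in H).
\]
If $b$ and $b'=\gamma^{-1}ba_t$ both lie in $B_{4L}$, then $\gamma=ba_tb'^{-1}$, and \eqref{Pi} gives $\tr(\beta\gamma)=\varphi_\theta(b,b')+O(L^2\|\theta\|e^{-ct})$.

For $0<\eta\leq1$, write $\psi$ as a sum of $(L/\eta)^{O(1)}$ functions $\psi_i\geq0$, each supported in a ball of radius $\eta$ and of $C^\ell$ norm $O(\eta^{-\ell})$. On a product of two such balls, $\varphi_\theta$ varies by $O(L^2\|\theta\|\eta)$. Applying \eqref{mixing} to the periodizations of $\psi_i$ and $\psi_j$ gives
\[
\sum_{\gamma\in\Lambda}\int_H\psi_i(b)\psi_j(\gamma^{-1}ba_t)\,db=\int_H\psi_i\int_H\psi_j+O\bigl((L/\eta)^{O(1)}e^{-ct}\bigr).
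\]
Sum over $i$ and $j$, and take $\eta$ to be a small power of $e^{-t}$. This yields
\begin{equation}\label{Wint}
W(\beta)=\iint\psi(b)\psi(b')\,e(\varphi_\theta(b,b'))\,db\,db'+O\bigl(L^{O(1)}\|\theta\|e^{-ct}\bigr).
\end{equation}

We claim that $\varphi_\theta$ is non-constant for every $\theta\neq0$. The span $I$ of the differences $\rho(g)-\rho(g')$ is a two-sided ideal of $E$, so $E=I\oplus Ee_0$ for a central idempotent $e_0$. Then $e_0(\rho(g)-1)=0$ for all $g$, so $H$ fixes $Ve_0$ pointwise. Hence $e_0=0$ and $I=E$. If $\varphi_\theta$ is constant, it follows that $\tr(\theta D\Pi D')=0$ for all $D,D'\in E$. The elements $D\Pi D'$ span $E$, because $\Pi e_i\neq0$ for every $i$. So $\theta=0$, which proves the claim.

The function $\varphi_\theta$ is real analytic on the connected manifold $H\times H$. So for $\|\theta\|=1$, at each point some derivative of positive order is non-zero, and it stays bounded away from zero when the point and $\theta$ vary slightly. By compactness and van der Corput's estimate \cite[Ch.\ VIII, Prop.\ 5]{Stein},
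\[
\iint\phi(b,b')\,e(\varphi_\theta(b,b'))\,db\,db'\ll\|\phi\|_{C^1}\|\theta\|^{-c}
\]
for all $\theta\neq0$ and all smooth $\phi$ supported in a fixed compact set. Now split $\psi$ as above with $\eta=1$, and translate each piece to the identity using $\varphi_\theta(gb,g'b')=\varphi_{g'^{-1}\theta g}(b,b')$. Since $\|g'^{-1}\theta g\|\geq L^{-O(1)}\|\theta\|$, the integral in \eqref{Wint} is at most $L^{O(1)}\|\theta\|^{-c}$. The lemma follows for small $c_1$.
\end{proof}

\begin{lem}\label{local}
Let $F$ be a $(t,L)$-sum and $\beta_0\in E$. Then the set
\[
\{\beta\in E:\ \|z_t(\beta-\beta_0)\|\leq e^{c_1t},\ |F(\beta)|\geq L^{-1}\}
\]
is covered by $L^{O(1)}$ translates of $\{\beta:\|z_t\beta\|\leq L^{O(1)}\}$. In particular its measure is at most $L^{O(1)}e^{-\chi t}$.
\end{lem}

\begin{proof}
Let $\beta_1,\dots,\beta_J$ lie in the set, with $\|z_t(\beta_i-\beta_j)\|\geq Z$ for $i\neq j$. For suitable $\zeta_j$ of modulus one,
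\[
\frac JL\leq\sum_j\zeta_jF(\beta_j)\ll\sum_\gamma w(\gamma)\Bigl|\sum_j\zeta_je(\tr(\beta_j\gamma))\Bigr|.
\]
By the Cauchy--Schwarz inequality and Lemma \ref{decay},
\[
J^2\ll L^2\,W(0)\sum_{i,j}|W(\beta_i-\beta_j)|\leq L^{O(1)}\bigl(J+J^2Z^{-c_1}\bigr).
\]
If $Z$ is a large fixed power of $L$, this forces $J\leq L^{O(1)}$. A maximal family of such points gives the covering.
\end{proof}

\begin{lem}\label{nondeg}
Let $S\subset\Lambda(t,L)$ with $\#S\geq N_t/L$. Then for all $\beta\in E$,
\[
\|z_t\beta\|\leq L^{O(1)}\max_{\gamma\in S}\|\beta\gamma\|\qquad\text{and}\qquad\|z_t\beta\|\leq L^{O(1)}\max_{\gamma\in S}\|\gamma\beta\|.
\]
\end{lem}

\begin{proof}
By scaling we may assume that the relevant maximum equals $1$. Then $|\tr(\beta\gamma)|\leq n$ on $S$, so $|F_S(x\beta)|\geq(2L)^{-1}$ for $0\leq x\leq(6n)^{-1}$. Applying Lemma \ref{local} to this segment gives $\min(\|z_t\beta\|,e^{c_1t})\leq L^{O(1)}$. If $e^{c_1t}\leq L^{O(1)}$, then $\|z_t\gamma^{-1}\|\leq L^{O(1)}$ for $\gamma\in S$, and the claim holds in this case too.
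\end{proof}

\subsection{Large values on the whole torus}

Call a subset of $\TT$ \emph{$t$-separated} if $\|\beta-\beta'\|_t\geq1$ for any two distinct points of it. The torus contains $t$-separated sets of size $\asymp e^{\chi t}$. We show that a $(t,L)$-sum can be large at only very few points of such a set.

\begin{prop}\label{global}
For every $\ve>0$ there is $C_\ve\ge1$ with the following property. If $F$ is a $(t,L)$-sum, then every $t$-separated subset of $\Omega=\{\beta\in\TT:|F(\beta)|\geq L^{-1}\}$ has at most $L^{C_\ve}e^{\ve t}$ elements.
\end{prop}

\begin{proof}
Call $\sigma\geq0$ \emph{permissible} if $|\Omega|\leq L^{O_\sigma(1)}e^{-\sigma t}$ for all $t$, $L$ and $F$. Clearly $0$ is permissible. Fix $\vartheta\in(0,1)$ so small that $\|z_{\vartheta t}a_{-\vartheta t}\|\ll e^{c_1t}$ for all $t\geq0$. We claim that
\begin{equation}\label{step}
\sigma\text{ permissible}\quad\Longrightarrow\quad(1-\vartheta)\sigma+\vartheta\chi\text{ permissible}.
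\end{equation}

Put $s=\vartheta t$. Apply Lemma \ref{factor} with $K=L^{O(1)}$ so large that there are at most $N_t/(2L)$ exceptional elements, and choose one factorization for each of the others. Then
\[
\biggl|F(\beta)-\frac1{N_s}\sum_{\gamma\in\Lambda(s,K)}F^\gamma(\beta\gamma)\biggr|\leq\frac1{2L},
\]
where each $F^\gamma$ is a $(t-s,K)$-sum. By the pigeonhole principle there is $L_1$, with $K\leq L_1\leq L^{O(1)}$, such that for each $\beta\in\Omega$ we have $|F^\gamma(\beta\gamma)|\geq L_1^{-1}$ for a proportion at least $L_1^{-1}$ of all $\gamma\in\Lambda(s,K)$. Integrating over $\Omega$, we find one $\gamma$ for which
\[
\Omega_1:=\{\beta\in\Omega:|F^\gamma(\beta\gamma)|\geq L_1^{-1}\}\qquad\text{satisfies}\qquad|\Omega|\leq L_1|\Omega_1|.
\]
Since $\beta\mapsto\beta\gamma$ is an automorphism of $\TT$ and $\sigma$ is permissible,
\[
\Omega_2:=\{\beta\in\TT:|F^\gamma(\beta\gamma)|\geq(2L_1)^{-1}\}\qquad\text{satisfies}\qquad|\Omega_2|\leq L^{O_\sigma(1)}e^{-\sigma(t-s)}.
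\]

Let $P=\{\beta\in E:\|z_{t-s}\beta\gamma\|\leq L^{-C}\}$, where $C$ is a large constant. This set has three properties:
\begin{itemize}
\item $|P|\geq L^{-O(1)}e^{-\chi(t-s)}$, because multiplication by $\gamma$ preserves volume;
\item $\Omega_1+P\subset\Omega_2$, by \eqref{lipschitz};
\item $\|z_t\beta\|\leq L^{-C}\|z_s\gamma^{-1}\|\leq e^{c_1t}$ for $\beta\in P$, by the choice of $\vartheta$.
\end{itemize}
Now consider the identity
\[
|\Omega_1|\,|P|=\int_\TT\bigl|\{\beta'\in P:\beta-\beta'\in\Omega_1\}\bigr|\,d\beta.
\]
By the second property the integrand vanishes outside $\Omega_2$. By the third property and Lemma \ref{local}, it is at most $L^{O(1)}e^{-\chi t}$ everywhere. Using the first property, we conclude that
\[
|\Omega|\leq L^{O(1)}e^{-\chi s}|\Omega_2|\leq L^{O_\sigma(1)}e^{-\chi s-\sigma(t-s)}.
\]
This proves \eqref{step}.

After finitely many applications of \eqref{step} we reach a permissible $\sigma\geq\chi-\ve$. Around each point of a $t$-separated subset of $\Omega$, take the $\|\cdot\|_t$-ball of radius $L^{-C}$, with $C$ large. These balls are disjoint and have measure at least $L^{-O(1)}e^{-\chi t}$. By \eqref{lipschitz}, $|F|\geq(2L)^{-1}$ on them. Comparing measures proves the proposition.
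\end{proof}

\subsection{The proof of Proposition \ref*{bilinear}}

We first prove a version with an exponential loss.

\begin{lem}\label{weak}
If $\cB(\alpha;t,L)\geq L^{-1}$, then $r_{2t}(\alpha)\leq L^{O(1)}e^{\lambda t/2}$.
\end{lem}

\begin{proof}
Let $C=C_{\lambda/8}$ be the constant from Proposition \ref{global}, and put $\ve=\lambda/(8C)$. By assumption there is a $(t,L)$-sum $F$ with $\sum_{\gamma\in\Lambda(t,L)}|F(\alpha\gamma)|\geq N_t/L$. Hence $|F(\alpha\gamma)|\geq L^{-O(1)}$ for at least $L^{-O(1)}N_t$ elements $\gamma$. By Proposition \ref{global}, the corresponding points $\alpha\gamma$ are covered by $L^{O(1)}e^{\ve t}$ balls of $\|\cdot\|_t$-radius $1$. So there are $K$, with $L\leq K\leq L^{O(1)}e^{\ve t}$, and $S\subset\Lambda(t,L)$ such that
\[
\#S\geq N_t/K\qquad\text{and}\qquad\|\alpha(\gamma-\gamma')\|_t\leq2\quad(\gamma,\gamma'\in S).
\]

Call $D\in\cO$ \emph{short} if $\|z_t^{-1}D\|\leq(12n)^{-1}$. For short $D$ and $\gamma,\gamma'\in S$, the number $\tr(\alpha(\gamma-\gamma')D)$ is within $\frac16$ of an integer. Hence $|F_S(D\alpha)|\geq(2K)^{-1}$. We apply Proposition \ref{global} again, now to $F_S$. It shows that
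\begin{equation}\label{few}
\text{at most $Q$ of the points $D\alpha$, with $D$ short, can be $t$-separated},
\end{equation}
where $Q=\lfloor(2K)^Ce^{\lambda t/8}\rfloor\leq L^{O(1)}e^{\lambda t/4}$.

We may assume that $Qe^{-\lambda t}$ is smaller than any prescribed constant. Otherwise $e^t\leq L^{O(1)}$, and the lemma follows from the trivial bound $r_{2t}(\alpha)\ll e^{O(t)}$. In particular the scalars $0,1,\dots,Q$ are short. By \eqref{few} there is $1\leq q\leq Q$ with
\[
q\alpha\equiv\beta\pmod{\cO^*},\qquad\|z_t\beta\|\leq1.
\]

It remains to prove that $\|z_{2t}\beta\|\ll Q^2$. For $0\leq x\leq(24nq)^{-1}$, choose $D_x\in\cO$ with $D_x=xz_t+O(1)$. Then $qD_x$ is short, $qD_x\alpha\equiv D_x\beta\pmod{\cO^*}$, and
\[
z_tD_x\beta=xz_{2t}\beta+O(1).
\]
Let $C'$ be a large constant, and suppose that $\|z_{2t}\beta\|>24nC'Q^2$. Then the numbers $x_j=jC'/\|z_{2t}\beta\|$, for $0\leq j\leq Q$, lie in the allowed range. For $i\neq j$ we have
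\[
1\leq\|z_t(D_{x_i}-D_{x_j})\beta\|\leq2C'Q.
\]
Every non-zero $p\in\cO^*$ satisfies $\|z_tp\|\gg e^{\lambda t}$, and hence $\|z_tp\|\geq2C'Q+1$. So the $Q+1$ points $qD_{x_j}\alpha$ are $t$-separated, contrary to \eqref{few}. We conclude that $r_{2t}(\alpha)\ll Q^2$.
\end{proof}

To remove the loss, we apply Lemma \ref{weak} at a shorter time adapted to $\alpha$.

\begin{lem}\label{strong}
If $\cB(\alpha;t,L)\geq L^{-1}$, then $r_{2t}(\alpha)\leq L^{O(1)}$.
\end{lem}

\begin{proof}
Put $r=r_{2t}(\alpha)$, and define $s\geq0$ by $e^{\lambda s}=r$. It suffices to show that $r\leq L^{O(1)}r^{1/2}$. For $s\geq t$ this follows from Lemma \ref{weak}, so assume that $s<t$. Let $q$ be the least integer attaining the minimum that defines $r$, and write
\[
q\alpha=p+\beta,\qquad p\in\cO^*,\qquad r=\max(q,\|z_{2t}\beta\|).
\]
By the minimality of $q$, the point $p/q$ has order exactly $q$ in $\TT$.

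Apply Lemma \ref{factor} to both variables in the bilinear sum. For a suitable $K=L^{O(1)}$, apart from terms that contribute at most $(2L)^{-1}$, we may choose factorizations
\[
\gamma_1=\gamma_0\gamma_1',\quad\gamma_2=\gamma_2'\gamma_3,\qquad\gamma_0,\gamma_3\in\Lambda(t-s,K),\quad\gamma_1',\gamma_2'\in\Lambda(s,K).
\]
For fixed $\gamma_0$ and $\gamma_3$, what remains is a bilinear sum in $\gamma_1'$ and $\gamma_2'$. Therefore
\[
\sum_{\gamma_0,\gamma_3\in\Lambda(t-s,K)}\cB(\gamma_3\alpha\gamma_0;s,K)\geq\frac{N_{t-s}^2}{2L}.
\]
So at least $L^{-O(1)}N_{t-s}^2$ pairs $(\gamma_0,\gamma_3)$ satisfy $\cB(\gamma_3\alpha\gamma_0;s,K)\geq L^{-O(1)}$. Call these pairs \emph{good}. The quantity $\cB$ is non-decreasing in its last argument, so for a good pair Lemma \ref{weak} gives
\[
q'\gamma_3\alpha\gamma_0=p'+\beta',\qquad q'\in\Z^+,\quad p'\in\cO^*,\qquad\max(q',\|z_{2s}\beta'\|)\leq L^{O(1)}r^{1/2}.
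\]

Comparing the two approximations to $\gamma_3\alpha\gamma_0$, we get
\begin{equation}\label{compare}
q'\gamma_3p\gamma_0-qp'=q\beta'-q'\gamma_3\beta\gamma_0.
\end{equation}
Here $\|z_{2s}\gamma_3\beta\gamma_0\|\leq\|z_{t-s}^{-1}\gamma_3\|\,\|z_{2t}\beta\|\,\|z_{t-s}^{-1}\gamma_0\|\leq L^{O(1)}r$. So the right side of \eqref{compare} has norm at most $L^{O(1)}r^{3/2}e^{-2\lambda s}=L^{O(1)}r^{-1/2}$. The left side lies in the lattice $\cO^*$. If it is non-zero for some good pair, then $r\leq L^{O(1)}$ and we are done.

Otherwise both sides vanish for every good pair. Since $\gamma_3(p/q)\gamma_0$ has order $q$, we get $q\mid q'$. Thus
\[
q\leq L^{O(1)}r^{1/2}\qquad\text{and}\qquad\|z_{2s}\gamma_3\beta\gamma_0\|\leq\|z_{2s}\beta'\|\leq L^{O(1)}r^{1/2}.
\]
There are at least $L^{-O(1)}N_{t-s}$ elements $\gamma_0$ that each occur in at least $L^{-O(1)}N_{t-s}$ good pairs. For each of them, Lemma \ref{nondeg} in the variable $\gamma_3$ gives $\|z_{t+s}\beta\gamma_0\|\leq L^{O(1)}r^{1/2}$. The same lemma in the variable $\gamma_0$ then gives $\|z_{2t}\beta\|\leq L^{O(1)}r^{1/2}$. Hence $r\leq L^{O(1)}r^{1/2}$.
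\end{proof}

\begin{proof}[Proof of Proposition \ref{bilinear}]
Suppose that $\cB=\cB(\alpha;t,L)>0$. Lemma \ref{strong}, with $\max(L,\cB^{-1})$ in place of $L$, gives $r_{2t}(\alpha)\leq\max(L,\cB^{-1})^C$ for a constant $C\geq2$. Together with the trivial bound $\cB\leq L^{O(1)}$, this proves the proposition with $\kappa_0=1/C$.
\end{proof}

\section{The contribution from the non-zero Fourier coefficients}\label{proofmain}

We now prove Theorem \ref{main}, with $2t$ in place of $t$. Assume that $\|f\|_{C^\ell}=\|h\|_{C^1}=1$. Put $R=R_{2t}(\xi)$ and $F(g)=(f-\bar f)((1,\xi)g)$ for $g\in H$, so that $\|F\|_{C^1}\ll1$. Since $R\ll e^{O(t)}$, any term $e^{-ct}$ is bounded by a constant times a negative power of $R$. So by \eqref{leading} it remains to bound $A_{2t}^hF(M)$.

Fix a smooth $\omega\geq0$ on $U$, supported in $U_1$ and of integral $1$. We have $ua_tu'a_t=u(a_tu'a_{-t})a_{2t}$, and for $u'\in U_1$ the element $a_tu'a_{-t}$ is within $O(e^{-ct})$ of the identity. A change of variables in $u$ gives
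\[
A_{2t}^hF(M)=\int_UA_t^\omega F(Mua_t)\,h(u)\,du+O(e^{-ct}).
\]

Let $K\geq2\|M\|$ be a parameter, and let $L=K^C$ with $C$ a large constant. Choose a $K^{-1}$-dense subset $\{g_j\}$ of $B_K$ with $K^{O(1)}$ elements. By Lemma \ref{averages}(b), for $u\in U_1$ outside a set of measure $O(\|M\|^{O(1)}K^{-c})$ we can write $Mua_t=\gamma_1g$ with $\gamma_1\in\Lambda$ and $g\in B_K$. Then $\gamma_1\in\Lambda(t,L)$. By part (a) of the lemma, replacing $g$ by the nearest $g_j$ changes $A_t^\omega F(\gamma_1g)$ by $O(K^{-1})$. By part (c), each $\gamma_1$ arises from a set of $u$ of measure at most $K^{O(1)}N_t^{-1}$. Hence
\begin{equation}\label{split}
A_{2t}^hF(M)\ll\frac{K^{O(1)}}{N_t}\sum_j\sum_{\gamma_1\in\Lambda(t,L)}\bigl|A_t^\omega F(\gamma_1g_j)\bigr|+\|M\|^{O(1)}K^{-c}+e^{-ct}.
\end{equation}

Fix $j$. If $C$ is large, Lemma \ref{averages}(b) shows that $g_jua_t\in\Lambda B_L$ for all $u\in U_1$ outside a set of measure $O(K^{-1})$. Partition the remaining $u$ into measurable sets $U(\gamma_2)$, indexed by $\gamma_2\in\Lambda(t,L)$, such that $g_jua_t\in\gamma_2B_L$ on $U(\gamma_2)$. By \eqref{fourier},
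\[
A_t^\omega F(\gamma_1g_j)=\sum_{\bm\neq0}\sum_{\gamma_2\in\Lambda(t,L)}b_{\bm}(\gamma_2)\,e\bigl(\tr([\bm;\xi]\gamma_1\gamma_2)\bigr)+O(K^{-1}),
\]
where
\[
b_{\bm}(\gamma_2)=\int_{U(\gamma_2)}\hat f(\gamma_2^{-1}g_jua_t,\bm)\,\omega(u)\,du.
\]
These coefficients do not depend on $\gamma_1$. By \eqref{fdecay} and Lemma \ref{averages}(c), they satisfy $|b_{\bm}|\leq K^{O(1)}\|\bm\|^{-n-1}N_t^{-1}$.

The error $O(K^{-1})$ in this expansion is uniform in $\gamma_1$ and $j$. We therefore substitute the expansion inside the integral over $u$, before passing to the sum in \eqref{split}. The error then contributes $O(K^{-1})$ in total, and we obtain
\[
A_{2t}^hF(M)\ll K^{O(1)}\sum_{\bm\neq0}\frac{\cB([\bm;\xi];t,L)}{\|\bm\|^{n+1}}+\|M\|^{O(1)}K^{-c}+e^{-ct}.
\]
Since $q[\bm;\xi]=[q\bm;\xi]$, we have $R\leq\|\bm\|\,r_{2t}([\bm;\xi])$. By Proposition \ref{bilinear}, the first term is at most
\[
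K^{O(1)}R^{-\kappa_0}\sum_{\bm\neq0}\|\bm\|^{\kappa_0-n-1}\leq K^{O(1)}R^{-\kappa_0}.
\]
Taking $K=2\|M\|R^{\kappa_1}$ with $\kappa_1>0$ sufficiently small completes the proof of Theorem \ref{main}.\hfill$\square$

\section{An explicit exponent for non-congruence subgroups}\label{noncong}

In this section $\Lambda$ is a subgroup of finite index in $\SL(2,\Z)$. Implied constants may depend on $\Lambda$, $\ve$ and the other data fixed in Theorem \ref{explicit}.

\subsection{An exponential sum over $\Lambda$}

For $T\geq1$ and a real vector or matrix $v$, put
\[
\Delta_T(v)=\sum_{q=1}^\infty\frac{\tau(q)}{q^{3/2}}\Bigl(1+\frac{T\|qv\|_\Z}q\Bigr)^{-1}.
\]
Then $T^{-1/2}\ll\Delta_T(v)\ll1$, the lower bound coming from the terms $q\geq T$. We use \cite[Prop.\ 5.1]{SSV} for the full modular group. It implies that, for fixed $w_0\in C_c^\infty(\Mat_2(\R))$,
\begin{equation}\label{SSVsum}
\sum_{\gamma\in\SL(2,\Z)}w_0(\gamma/T)\,e(\tr(\beta\gamma))\ll T^2\Delta_T(\beta)\qquad(\beta\in\Mat_2(\R),\ T\geq1).
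\end{equation}
To transfer this to $\Lambda$, we factor $\gamma$ and use positivity to extend the longer factor to all of $\SL(2,\Z)$. Bourgain and Kontorovich use this device for thin semigroups; see for example \cite{BK}.

\begin{prop}\label{ncsum}
Let $w\in C^5(\Mat_2(\R))$ be supported in a fixed compact set, let $\alpha\in\Mat_2(\R)$, and let $v$ be either row of $\alpha$. Then for $T\geq1$,
\[
\sum_{\gamma\in\Lambda}w(\gamma/T)\,e(\tr(\alpha\gamma))\ll\|w\|_{C^5}\,T^2\Delta_T(v)^{\frac13-\ve}.
\]
\end{prop}

\begin{proof}
Assume that $\|w\|_{C^5}=1$, and put
\[
\Delta=\Delta_T(v),\qquad Z=\Delta^{-2/3},\qquad Y=T/Z.
\]
The sum is trivially $O(T^2)$, so we may assume that $\Delta$ is small. Since $Z\ll T^{1/3}$, we then have $Y,Z\geq2$.

Let $\cP$ be the monoid of matrices in $\SL(2,\Z)$ with non-negative entries, and let $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Only $O(T)$ matrices in the sum have a zero entry, and these are negligible. Each of the others is uniquely of the form $S^i\gamma S^j$ with $\gamma\in\cP$, $0\leq i\leq3$ and $0\leq j\leq1$. The matrix $S^j\alpha S^i$ has a row $\pm vS^i$, for which $\Delta_T$ is again $\Delta$. It therefore suffices to bound the sum over those $\gamma\in\cP$ that lie in a given coset of $\Lambda_0$, where $\Lambda_0\subset\Lambda$ is normal and of finite index in $\SL(2,\Z)$.

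The monoid $\cP$ is free on $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. By the Euclidean algorithm, an element of $\cP$ is determined by its two column sums, and also by its two row sums. Write $|\gamma|$ for the sum of all entries. The terms with $|\gamma|\leq Y$ contribute $O(Y^2)$, which is acceptable. For the other terms write $\gamma=\gamma_1\gamma_2$, where $\gamma_1$ is the shortest initial subword with $|\gamma_1|>Y$. Then $\gamma_2$ runs through $\cP$, and $\gamma_1$ runs through the elements whose column sums $s_1,s_2$ satisfy
\[
\max(s_1,s_2)\leq Y<s_1+s_2.
\]

Sort the $\gamma_1$ into classes $\cC$ according to three data: the coset modulo $\Lambda_0$, which of $s_1,s_2$ is smaller, and the number $J\in\{1,2,4,\dots\}$ with $Y/(2J)<\min(s_1,s_2)\leq Y/J$. Then $\#\cC\leq(Y/J)^2$. If $\gamma_2$ has row sums $r_1,r_2$, then $|\gamma_1\gamma_2|=s_1r_1+s_2r_2$. So for $\gamma_1\in\cC$ we may restrict $\gamma_2$ to a set $\cD$ depending only on $\cC$. It is defined by a coset condition and by requiring that one specified row, the \emph{short} row, is $O(Z)$ and the other is $O(JZ)$. Since $\#\cD\ll JZ^2$, the classes with $J>\Delta^{-1}$ contribute $O(T^2\Delta)$. There remain $O(\log\Delta^{-1})$ classes.

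Fix one of these. Write $w(D)=\int_{\Mat_2(\R)}\hat w(\theta)e(\tr(\theta D))\,d\theta$, where $\hat w(\theta)\ll(1+\|\theta\|)^{-5}$, and put $\alpha'=\alpha+\theta/T$. It suffices to prove that
\begin{equation}\label{goal}
\Sigma:=\sum_{\gamma_1\in\cC}\sum_{\gamma_2\in\cD}e(\tr(\gamma_2\alpha'\gamma_1))\ll(1+\|\theta\|)^{1/2}\,T^2\Delta^{\frac13-\ve}
\end{equation}
for every $\ve>0$. Apply the Cauchy--Schwarz inequality in $\gamma_1$. Then extend $\gamma_1$ to $\SL(2,\Z)$ with a smooth majorant $w_0(\gamma_1/Y)\geq0$, and use \eqref{SSVsum}. This gives
\[
|\Sigma|^2\ll\frac{Y^4}{J^2}\sum_{\gamma_2,\gamma_2'\in\cD}\Delta_Y\bigl((x-x')\alpha'\bigr),
\]
where $x$ and $x'$ are the short rows of $\gamma_2$ and $\gamma_2'$. A vector $x$ is the short row of $O(JZ/\|x\|)$ elements of $\cD$. For each $\mathbf d\in\Z^2$ we have $\sum_{x-x'=\mathbf d}\|x\|^{-1}\|x'\|^{-1}\leq\sum_x\|x\|^{-2}\ll\log Z$. Hence
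\begin{equation}\label{afterCS}
|\Sigma|^2\ll\frac{T^4\log Z}{Z^2}\sum_{\mathbf d\in\Z^2,\ \|\mathbf d\|\ll Z}\Delta_Y(\mathbf d\alpha').
\end{equation}

Let $v'$ be the row of $\alpha'$ corresponding to $v$, and write $\mathbf d\alpha'=dv'+\eta$, where $\eta$ is a multiple of the other row. Fix $\eta$ and the variable $q$ in the definition of $\Delta_Y$. Let $d_0$ minimize $\|q(dv'+\eta)\|_\Z$ over the range of $d$. Then $\|q(d-d_0)v'\|_\Z\leq2\|q(dv'+\eta)\|_\Z$ throughout that range. Therefore
\[
\frac1{Z^2}\sum_{\|\mathbf d\|\ll Z}\Delta_Y(\mathbf d\alpha')\ll\frac1Z+\frac1Z\sum_{1\leq d\ll Z}\Delta_Y(dv').
\]
In the last sum put $l=qd$. Since $\|v'-v\|\ll\|\theta\|/T$, we have
\[
\frac{\tau(q)}{q^{3/2}}\Bigl(1+\frac{Y\|lv'\|_\Z}q\Bigr)^{-1}\ll(1+\|\theta\|)\,Zd^{1/2}\,\frac{\tau(l)}{l^{3/2}}\Bigl(1+\frac{T\|lv\|_\Z}l\Bigr)^{-1}.
\]
Each $l$ arises at most $\tau(l)$ times. Splitting the sum at $l=\Delta^{-3}$ and using the divisor bound, we find that
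\[
\sum_{l\geq1}\frac{\tau(l)^2}{l^{3/2}}\Bigl(1+\frac{T\|lv\|_\Z}l\Bigr)^{-1}\ll\Delta^{1-\ve}.
\]
Inserting these bounds in \eqref{afterCS} gives
\[
|\Sigma|^2\ll(1+\|\theta\|)\,T^4(\log Z)\bigl(Z^{-1}+Z^{1/2}\Delta^{1-\ve}\bigr).
\]
Since $Z=\Delta^{-2/3}$, this proves \eqref{goal}.
\end{proof}

\subsection{Proof of Theorem \ref*{explicit}}

By Section \ref{reduction} we may take $\Gamma=\Lambda\ltimes(\Z^2)^k$. Choose $\psi\in C_c^\infty(\SL(2,\R))$ such that $\sum_{\gamma\in\Lambda}\psi(\gamma^{-1}g)=1$ whenever $\Lambda g$ lies in the projection of the support of $f$. For a non-zero integer $k\times2$ matrix $\bm$, put $\phi_{\bm}=\psi\,\hat f(\cdot,\bm)$. Then $\|\phi_{\bm}\|_{C^5}$ decays faster than any power of $\|\bm\|$. By \eqref{fourier}, the integral in the theorem equals
\begin{equation}\label{unfold}
\sum_{\bm\neq0}\sum_{\gamma\in\Lambda}e\bigl(\tr(\trans\bm\,\xi\gamma)\bigr)\int_\R\phi_{\bm}(\gamma^{-1}M\mathrm u_x\mathrm a_y)h(x)\,dx.
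\end{equation}

We turn the inner integral into a smooth weight by the substitution of \cite[Sec.\ 6.1]{SSV}. Fix $\omega\in C_c^\infty(\R)$ equal to $1$ on $[0,1]$. For $D=\left(\begin{smallmatrix}x_1&x_2\\x_3&x_4\end{smallmatrix}\right)$ with $r=x_1^2+x_3^2>0$, set
\[
\Phi_{\bm}(D)=\omega(\det D)\int_\R\phi_{\bm}\left(\begin{pmatrix}x_1&-x_3/r\\x_3&x_1/r\end{pmatrix}\mathrm u_s\right)h\Bigl(ys-\frac{x_1x_2+x_3x_4}r\Bigr)\,ds,
\]
and set $\Phi_{\bm}(D)=0$ if $r=0$. A linear change of variable shows that
\[
\int_\R\phi_{\bm}(g\mathrm u_x\mathrm a_y)h(x)\,dx=y\,\Phi_{\bm}(\sqrt y\,g)\qquad(g\in\SL(2,\R)).
\]
Non-zero contributions to $\Phi_{\bm}(D)$ require $r\asymp1$, and require $s$, $x_1x_2+x_3x_4$ and $\det D$ to be bounded. Hence $\Phi_{\bm}$ is supported in a fixed compact set and $\|\Phi_{\bm}\|_{C^5}\ll\|\phi_{\bm}\|_{C^5}$, uniformly in $0<y\leq1$.

The map $\gamma\mapsto\gamma^{-1}M$ is the restriction of an invertible linear map of $\Mat_2(\R)$. So Proposition \ref{ncsum} applies to the sum over $\gamma$ in \eqref{unfold}, with $T=y^{-1/2}$ and $\alpha=\trans\bm\,\xi$. We take $v=\bq\xi$, where $\bq$ is a non-zero row of $\trans\bm$. Then $\Delta_T(v)\leq\|\bm\|^m\delta_m(y;\xi)$. Thus \eqref{unfold} is
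\[
\ll\delta_m(y;\xi)^{\frac13-\ve}\sum_{\bm\neq0}\|\phi_{\bm}\|_{C^5}\|\bm\|^{m/3}\ll\delta_m(y;\xi)^{\frac13-\ve},
\]
and Theorem \ref{explicit} is proved.\hfill$\square$

\end{document}
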